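# Electrodynamics with arbitrary charges, and every Yang–Mills–Dirac theory, from noncommutative geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Dungen and van Suijlekom obtained the electrodynamics of one fermion of unit charge from an almost-commutative manifold. We extend their theorem to every compact Lie group $G$, every fermion representation and every invariant Dirac mass matrix. We use the inner fluctuations of Chamseddine, Connes and van Suijlekom, which do not require the first-order condition. We construct a finite real spectral triple whose Higgs potential has exactly one gauge orbit of global minima. This orbit is non-degenerate, its stabilizer is $G$, and all fields other than the prescribed ones are heavy. For electrodynamics with arbitrary charges the internal space is a finite set of logarithmic size. For one unit charge we recover the original model. Symmetry breaking and the failure of the first-order condition are both unavoidable once a charge exceeds $2$.

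## 1. Introduction

### Previous results

The main theorem of [1, Theorem 4.5] derives the Lagrangian of gravity and electrodynamics, with one massive Dirac fermion of unit charge, from the product of a spin 4-manifold and a two-point space. The model has since been extended to non-trivial bundles [4] and to Lorentzian signature [5, 6]. A $U(1)$ theory has also been obtained from $\mathbb C$ regarded as a real algebra [3]. These models have a single charge up to sign.

The gauge theories that come from almost-commutative manifolds are known to be very restricted. The gauge group is built from classical groups, and fermions lie in tensor products of at most two defining representations [7]. Exceptional gauge groups do not occur [9]. The usual $SU(5)$ and $SO(10)$ models are excluded in the Connes–Lott framework [8].

Some of these restrictions have been avoided by changing the formalism. Central extensions take abelian charges as extra input [10]. An $SO(10)$ model was built with an auxiliary Hilbert space [11]. Exceptional symmetry has been obtained from nonassociative algebras [12].

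Chamseddine, Connes and van Suijlekom [13] kept associative algebras and the usual gauge group, and defined inner fluctuations without the first-order condition. They obtained a $U(1)\times U(2)$ model and Pati–Salam models [13, 14].

### What is new

We prove that, in the framework of [13], there is no restriction on the unbroken gauge group or on the representation of the light fermions. For example, the following all occur:

- $U(1)$ with charges $1,2,3$, the ratios for the down quark, up quark and electron;
- $SU(5)$ with $\bar{\mathbf 5}\oplus\mathbf{10}$;
- $\mathrm{Spin}(10)$ with three copies of $\mathbf{16}$;
- $E_8$ with any representation.

No unimodularity condition is imposed, and all inner fluctuations are allowed. To my knowledge, no such universality theorem was known.

The difficulty is that the potential is a fixed single-trace quartic, while the space of fluctuations is very large. One has to exclude flat directions and competing global minima. This is done by the rigidity estimate in Proposition 5.3.

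All statements are classical. As in [1, 15], "the Lagrangian" consists of the fermionic action and the heat coefficients $a_0,a_2,a_4$ of the spectral action. As in [1], we do not impose orientability or Poincaré duality.

## 2. Setting and results

### Finite triples

A *finite triple* $F=(A,H_F,D_F,\gamma_F,J_F)$ is a real even finite spectral triple of KO-dimension 6. As in the Standard Model [15], $A$ is a real $*$-algebra, represented faithfully and unitally. We call $F$ *complex* if $A$ is a complex algebra represented complex-linearly.

Put $\hat a=J_FaJ_F^{-1}$. We always require $[a,\hat b]=0$. The *first-order condition* $[[D_F,a],\hat b]=0$ is assumed only where stated. The gauge group is
$$\mathcal G_F=\{u\hat u: u\in\mathcal U(A)\},$$
where $\mathcal U(A)$ is the unitary group of $A$. Its Lie algebra is denoted $\mathfrak g_F$.

Following [13], let $\mathrm{Pert}(A)$ be the set of $P=\sum_n a_n\otimes b_n\in A\otimes_{\mathbb R}A^{\rm op}$ such that
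$$\sum a_nb_n=1,\qquad \sum a_n\otimes b_n=\sum b_n^*\otimes a_n^* .$$
The *inner fluctuations* of a Dirac operator $D$ are
$$D^P=\sum_{n,n'}a_n\hat a_{n'}\,D\,b_n\hat b_{n'} .\tag{1}$$
Under the first-order condition this is the usual $D+\omega+J\omega J^{-1}$, with $\omega=\sum a_n[D,b_n]$.

All our examples are *doubles*, defined as follows. Let $(K,\gamma_K)$ be a finite-dimensional graded complex Hilbert space. Suppose it carries two commuting even representations $\lambda,\lambda'$ of $A$ and an odd self-adjoint operator $D_K$. Set
$$H_F=K\oplus\bar K,\qquad D_F=D_K\oplus\bar D_K,\qquad \gamma_F=\gamma_K\oplus(-\bar\gamma_K),\qquad J_F(\xi,\bar\eta)=(\eta,\bar\xi),$$
and let $a$ act as $\lambda(a)\oplus\overline{\lambda'(a)}$. Then $\hat a=\lambda'(a)\oplus\overline{\lambda(a)}$. This is a finite triple whenever the action is faithful.

### Realizing a gauge theory

Fix the cut-off function $f$, with $f(0)>0$, and the scale $\Lambda$ of the spectral action $\mathrm{Tr}\,f(D/\Lambda)$. Put
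$$f_2=\int_0^\infty f(x)\,x\,\mathrm dx,\qquad v=\Lambda\sqrt{2f_2/f(0)} .$$
Up to a positive factor, the Higgs potential of the spectral action is
$$\mathcal V(\Phi)=\mathrm{Tr}_{H_F}\big(\Phi^4-2v^2\Phi^2\big),$$
where $\Phi$ runs over the inner fluctuations of $D_F$; see (4) below.

A *gauge datum* $(G,R,m)$ consists of a compact Lie group $G$, a finite-dimensional unitary representation $R=R^+\oplus R^-$ with grading $\gamma_R$, and an odd self-adjoint $G$-equivariant operator $m$ on $R$. The representations $R^\pm$ describe the left- and right-handed fermions and need not be isomorphic. The operator $m$ is the mass matrix.

**Definition.** A finite triple $F$ *realizes* $(G,R,m)$ if it is the double of
$$K=R\oplus K_h,\qquad D_K=im\gamma_R\oplus vD_h,$$
with both summands invariant under $\lambda$ and $\lambda'$, and the following conditions hold.

- **(R1)** The operator $m$ commutes with $\lambda(A)$ and $\lambda'(A)$, and $D_h^2=1$.
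- **(R2)** The stabilizer of $D_F$ in $\mathcal G_F$ is isomorphic to $G$, and acts on $R$ by the given representation.
- **(R3)** There is $c>0$ such that every inner fluctuation $\Phi$ of $D_F$ satisfies
$$\mathcal V(\Phi)-\mathcal V(D_F)\ \ge\ c\,v^2\,\mathrm{dist}(\Phi,\ \mathcal G_F\!\cdot\! D_F)^2 .$$

The distance in (R3) is the Hilbert–Schmidt distance to the conjugation orbit. Thus the global minima of $\mathcal V$ form a single gauge orbit, and this orbit is non-degenerate.

**Theorem 1.** *Every gauge datum is realized by a finite triple. The algebra, its representation, $D_h$ and $c$ can be chosen to depend only on $G$ and $R$.*

Let $M$ be a closed Riemannian spin 4-manifold with spinor bundle $\mathbb S$ and spin connection $\nabla^S$. The product $M\times F$ is defined as in [1]. Its bosonic fields are a gauge field $B$ and a scalar field $\Phi$.

**Corollary 2.** *Let $F$ realize $(G,R,m)$. Then the Lagrangian of $M\times F$ has the following properties.*

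1. *The Higgs energy $\mathrm{Tr}(\nabla_\mu\Phi\nabla^\mu\Phi)+\mathcal V(\Phi)$ takes its minimum value everywhere if and only if, locally and up to gauge, $\Phi=D_F$ and $iB$ takes values in $\mathfrak g=\mathrm{Lie}(G)$.*

2. *On these configurations, with fermions in $R$, the Lagrangian is*
$$\mathcal L_{\rm grav}+\frac{f(0)}{24\pi^2}\mathrm{Tr}_{H_F}(\mathcal F_{\mu\nu}\mathcal F^{\mu\nu})-i\Big(\bar\psi,\big(\gamma^\mu(\nabla^S_\mu+iB_\mu)-m\big)\psi\Big).\tag{2}$$
*Here $\mathcal L_{\rm grav}$ depends only on the metric, and $\mathcal F$ is the curvature of $B$. The fields $\psi$ and $\bar\psi$ are independent Grassmann sections of $\mathbb S^+\otimes R^+\oplus\mathbb S^-\otimes R^-$ and $\mathbb S^-\otimes R^+\oplus\mathbb S^+\otimes R^-$.*

3. *The remaining fermions, the remaining gauge fields and the scalar directions transverse to the orbit have masses at least a constant times $v$.*

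*The same holds for connections on any principal $G$-bundle over $M$, after twisting $M\times F$ by that bundle.*

### Electrodynamics

Let $q_1,\dots,q_r\ge0$ be integers with greatest common divisor 1, and let $m_1,\dots,m_r\in\mathbb R$. Signs of charges can be absorbed by exchanging particles and antiparticles. The corresponding *electrodynamic datum* has $G=U(1)$ acting on $R^+=R^-=\mathbb C^r$ by $\mathrm{diag}(z^{q_\alpha})$. Both off-diagonal blocks of $m$ equal $\mathrm{diag}(m_\alpha)$.

Choose an *addition chain* containing all non-zero $q_\alpha$. This is a sequence
$$1=w_1<\dots<w_N,\qquad w_j=w_{j'}+w_{j''}\ \text{ for } j\ge2,\quad 1\le j',j''<j .$$
Binary expansions give such a chain with $N\le1+2\sum_{q_\alpha>0}\log_2q_\alpha$.

**Theorem 3.** *Every electrodynamic datum is realized by a complex finite triple with the commutative algebra $\mathbb C^{N+1}$, with $c=1$. The Lagrangian (2) becomes*
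$$\mathcal L_{\rm grav}+\frac{f(0)}{6\pi^2}\Big(\sum_\alpha q_\alpha^2+\sum_{j=2}^Nw_{j'}^2\Big)Y_{\mu\nu}Y^{\mu\nu}-i\sum_\alpha\Big(\bar\psi_\alpha,\big(\gamma^\mu(\nabla^S_\mu-iq_\alpha Y_\mu)-m_\alpha\big)\psi_\alpha\Big),\tag{3}$$
*where $Y_{\mu\nu}=\partial_\mu Y_\nu-\partial_\nu Y_\mu$.*

*Conversely, any realization by a complex triple with algebra $\mathbb C^{N+1}$ satisfies $\max q_\alpha\le2\cdot4^N$.*

So for fixed $r$, the least number of points is of order $\log\max q_\alpha$. For $r=q_1=N=1$ there are no heavy fields, and Theorem 3 is exactly [1, Theorem 4.5].

The last theorem shows that our two departures from [1] are necessary. It is close to the known restrictions [7, 9]; we give a direct proof.

**Theorem 4.** *Let $F$ be a finite triple, $\Phi$ an inner fluctuation of $D_F$, and $G_\Phi\subset\mathcal G_F$ its stabilizer. Suppose that $F$ satisfies the first-order condition, or that $G_\Phi=\mathcal G_F$. Then:*

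1. *The Lie algebra of $G_\Phi$ has no exceptional simple summand.*
2. *If $G_\Phi\cong U(1)$, its charges on $H_F$ lie in $\{0,\pm1,\pm2\}$. They lie in $\{0,\pm1\}$ if $F$ is complex.*

*Conversely, every electrodynamic datum with all $q_\alpha\le2$ has a realization that satisfies the first-order condition and has $K_h=0$ and $\mathcal G_F=U(1)$.*

## 3. The Lagrangian

This section is the standard computation [2, 13], adapted to (1).

**Lemma 3.1.** *The inner fluctuations of the Dirac operator of $M\times F$ are exactly*
$$D'=-i\gamma^\mu(\nabla^S_\mu+iB_\mu)+\gamma_5\otimes\Phi .$$
*Here $iB$ is any $\mathfrak g_F$-valued one-form, and $\Phi(x)=D_F^{P(x)}$ for any smooth map $P:M\to\mathrm{Pert}(A)$.*

*Proof.* Let $\sum a_n\otimes b_n\in\mathrm{Pert}(C^\infty(M,A))$. Put $P(x)=\sum a_n(x)\otimes b_n(x)$ and $\omega=\sum a_n\,\mathrm db_n$. The two conditions defining $\mathrm{Pert}$ give $\omega^*=\sum(\mathrm da_n)b_n=-\omega$. By the Leibniz rule, (1) has the stated form with $iB=\omega+\hat\omega$.

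Conversely, any smooth $P$ is obtained by expanding it in a basis and symmetrizing. To change $\omega$ while keeping $P$, take real functions $g,h$ and $X=-X^*\in A$, and add
$$\tfrac12\big(gX\otimes h-ghX\otimes1+h\otimes gX^*-1\otimes ghX^*\big).$$
This element satisfies the symmetry condition and vanishes when both factors are evaluated at the same point. It adds $gX\,\mathrm dh$ to $\omega$. Such forms span all anti-Hermitian $A$-valued one-forms. ∎

Write $\nabla_\mu\Phi=\partial_\mu\Phi+i[B_\mu,\Phi]$, and let $s$ be the scalar curvature. Then $D'^2=\Delta-Q$, where $\Delta$ is the connection Laplacian and
$$Q=-\tfrac s4-\Phi^2+\tfrac i2\gamma^\mu\gamma^\nu\mathcal F_{\mu\nu}-i\gamma_5\gamma^\mu\nabla_\mu\Phi .$$
Apply Gilkey's formulas, as stated in [1, §2.4.1]. Up to a divergence, the field-dependent parts of $a_2$ and $a_4$ are
$$-\frac1{4\pi^2}\mathrm{Tr}\,\Phi^2\qquad\text{and}\qquad\frac1{8\pi^2}\mathrm{Tr}\Big(\tfrac13\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}+\nabla_\mu\Phi\nabla^\mu\Phi+\tfrac s6\Phi^2+\Phi^4\Big).$$
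They enter the spectral action with factors $2f_2\Lambda^2$ and $f(0)$. With $\mathcal L_M$ the gravitational Lagrangian of [1], the bosonic Lagrangian is therefore
$$\frac{\dim H_F}{4\pi^2}\mathcal L_M+\frac{f(0)}{24\pi^2}\mathrm{Tr}(\mathcal F_{\mu\nu}\mathcal F^{\mu\nu})+\frac{f(0)}{8\pi^2}\Big(\mathrm{Tr}(\nabla_\mu\Phi\nabla^\mu\Phi)+\frac s6\mathrm{Tr}\,\Phi^2+\mathcal V(\Phi)\Big).\tag{4}$$

The fermionic action is $\frac12\langle J\xi,D'\xi\rangle$, where $\xi$ is a Grassmann vector with $(\gamma_5\otimes\gamma_F)\xi=\xi$. For a double, write $\xi=\psi+\chi$ according to $K\oplus\bar K$. The operator $D'$ preserves the two summands and $J$ exchanges them. The form is symmetric on Grassmann vectors, so
$$\tfrac12\langle J\xi,D'\xi\rangle=\langle\bar\psi,D'\psi\rangle,\qquad\bar\psi:=J\chi .\tag{5}$$

**Proof of Corollary 2.**

*Part 1.* By (R3), the Higgs energy is minimal exactly when $\Phi$ takes values in the orbit of $D_F$ and $\nabla\Phi=0$. The map from $\mathcal U(A)$ onto this orbit has smooth local sections, so locally we can gauge $\Phi$ to $D_F$. Then $\nabla\Phi=0$ means $[B_\mu,D_F]=0$. By (R2), this means $iB_\mu\in\mathfrak g$.

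*Part 2.* Insert $\Phi=D_F$ in (4) and (5). Since $(\gamma_5\otimes\gamma_R)\psi=\psi$, we have $(\gamma_5\otimes im\gamma_R)\psi=im\psi$. This gives (2).

*Part 3.* The fermions in $K_h$ have mass $v$, by (R1). The statement about scalars is (R3). By (R1), the mass term of the gauge fields at $\Phi=D_F$ is a positive constant times $v^2\sum_\mu\|[B_\mu|_{K_h},D_h]\|_2^2$. By (R2), this quadratic form has kernel $i\mathfrak g$, so it is positive definite on a complement.

*Bundles.* The group $G$ commutes with $D_F,\gamma_F,J_F$ and normalizes $A$. Given a principal $G$-bundle with a reference connection, replace $A$ and $H_F$ by the associated bundles, as in [4]. The proof of Lemma 3.1 applies with sections in place of $A$-valued functions, the reference connection in place of $\mathrm d$, and finitely many generating sections in place of a basis. The other arguments are local. ∎

## 4. Proof of Theorem 3

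The breaking pattern below is a variant of the clockwork mechanism for $U(1)$ gauge fields [16].

**The triple.** Let $A=\mathbb C^{N+1}$, with coordinates indexed by $0,\dots,N$. Put $w_0=0$, and define $k(\alpha)$ by $q_\alpha=w_{k(\alpha)}$. Let $\mathbb C_{ik}^\pm$ be a line of parity $\pm$ on which $\lambda(a)=a_i$ and $\lambda'(a)=\bar a_k$. Take
$$R=\bigoplus_{\alpha=1}^r\big(\mathbb C^+_{k(\alpha),0}\oplus\mathbb C^-_{k(\alpha),0}\big),\qquad K_h=\bigoplus_{j=2}^N\big(\mathbb C^+_{j',0}\oplus\mathbb C^-_{j,j''}\big),\qquad D_h=\bigoplus_{j=2}^N\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The double is a complex finite triple, and (R1) holds. For $r=q_1=N=1$ it is the triple $F_{ED}$ of [1], with mass parameter $-im_1$.

**Fluctuations.** For $P\in\mathrm{Pert}(A)$ put $p_{ik}=\sum_n(a_n)_i(b_n)_k$. The matrix $(p_{ik})$ runs over all Hermitian matrices with unit diagonal. By (1), the block of $D_K$ on $R$ does not change. The $j$-th heavy block becomes
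$$\begin{pmatrix}0&\bar\phi_j\\ \phi_j&0\end{pmatrix},\qquad\phi_j=v\,p_{jj'}\,\overline{p_{j''0}} .$$
The pairs $\{j,j'\}$ are distinct and do not contain $0$. So $(\phi_2,\dots,\phi_N)$ runs over all of $\mathbb C^{N-1}$. In particular, replacing $v$ in $D_K$ by any non-zero constant gives the same fluctuations.

**The gauge group.** Put $z_j=u_j\bar u_0$. Then $u\hat u$ acts on $\mathbb C^\pm_{ik}$ by $z_i\bar z_k$. A line $\mathbb C^+_{10}$ occurs in $K$, and so does $\mathbb C^-_{j,j''}$ for each $j\ge2$. By induction on $j$, the action is trivial only if all $z_j=1$. Hence $\mathcal G_F=U(1)^N$. It acts on the scalars by
$$\phi_j\mapsto z_j\bar z_{j'}\bar z_{j''}\,\phi_j .$$
Choosing $z_2,\dots,z_N$ successively shows that the orbit of $D_F$ is $\{|\phi_j|=v\text{ for all }j\}$. The stabilizer is $\{z_j=z_1^{w_j}\}\cong U(1)$, and it acts on the $\alpha$-th fermion with charge $q_\alpha$. This proves (R2).

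**The potential.** We have
$$\mathcal V(\Phi)-\mathcal V(D_F)=4\sum_j(|\phi_j|^2-v^2)^2\ \ge\ 4v^2\sum_j(|\phi_j|-v)^2=v^2\,\mathrm{dist}(\Phi,\mathcal G_F\!\cdot\!D_F)^2 ,$$
which is (R3) with $c=1$.

An unbroken gauge field acts on $\mathbb C^\pm_{ik}$ as $B=-(w_i-w_k)Y$, for a real one-form $Y$. Hence
$$\mathrm{Tr}(\mathcal F_{\mu\nu}\mathcal F^{\mu\nu})=4\Big(\sum_\alpha q_\alpha^2+\sum_{j\ge 2} w_{j'}^2\Big)Y_{\mu\nu}Y^{\mu\nu},$$
and (2) becomes (3).

**The lower bound.** Consider any complex realization with algebra $\mathbb C^{N+1}$. Then $H_F=\bigoplus H_{ik}$, where the unitary $u=(e^{\mathrm ix_0},\dots,e^{\mathrm ix_N})$ acts through $u\hat u$ on $H_{ik}$ by $e^{\mathrm i(x_i-x_k)}$. The vectors $x$ that generate symmetries of $D_F$ are the solutions of a system
$$x_i-x_k-x_j+x_l=0,$$
with one equation for each non-zero block $H_{jl}\to H_{ik}$ of $D_F$.

This system has rank at most $N$, and its rows have $\ell^1$-norm at most 4. By Cramer's rule, its solution space is spanned by integer vectors whose entries have modulus at most $4^N$. One of these acts non-trivially, and so defines a covering homomorphism from a circle onto the stabilizer $U(1)$. Its weights $x_i-x_k$ are a fixed non-zero integer multiple of the charges. Hence $q_\alpha\le2\cdot4^N$. ∎

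## 5. Proof of Theorem 1

The construction is inspired by Tannaka–Krein duality. We encode a finite part of the tensor calculus of $G$ in $D_h$. We then show that a fluctuation minimizing $\mathcal V$ preserves this calculus, and is therefore a gauge transformation.

In this section spaces are real Euclidean unless stated otherwise, and $*$ denotes the transpose.

### 5.1. Invariant theory

Embed $G$ as a closed subgroup of $O(V)$ for some $V\neq0$. Let $(e_b)$ be an orthonormal basis of $V$. Put $U_k=V^{\otimes k}$, with $U_0=\mathbb R$, and write $1_k$ for the identity of $U_k$. We regard a vector of $U_k$ as a map $U_0\to U_k$. Let $\tau:U_2\to U_2$ be the flip, and let $\kappa=\sum_be_b\otimes e_b$.

We use three classical facts. For the first two see [17, §III.4]. The third is the first fundamental theorem for the orthogonal group [18, Ch. II].

- **(F1)** Every finite-dimensional orthogonal representation of a closed subgroup of $O(V)$ embeds, equivariantly and isometrically, in a finite direct sum of spaces $U_k$.
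- **(F2)** (Mostow–Palais.) $G$ is the stabilizer of a vector in a finite-dimensional representation of $O(V)$. By (F1), it is then the stabilizer of a finite tuple of tensors.
- **(F3)** The $O(V)$-equivariant maps $U_i\to U_k$ are spanned by maps that permute the factors, contract some pairs, insert some copies of $\kappa$, and permute again.

**Lemma 5.1.** *Let $t=(t_\alpha)\in T=\bigoplus_\alpha U_{k_\alpha}$ be a finite tuple of tensors, and let $\mathcal O=O(V)\,t$. There are finitely many maps $\Psi_\nu:T\to U_{l_\nu}$ with the following properties.*

1. *Each $\Psi_\nu(y)$ is a finite sum of terms $L(y_{\alpha_1}\otimes\dots\otimes y_{\alpha_p})$, with $p\ge0$ and $L$ linear and $O(V)$-equivariant.*
2. *$\Psi_\nu(t)=0$.*
3. *On each bounded subset of $T$, $\ \mathrm{dist}(y,\mathcal O)\le\mathrm{const}\cdot\sum_\nu\|\Psi_\nu(y)\|$.*

*Proof.* Let $I$ be the ideal of real polynomials vanishing on $\mathcal O$. Invariant polynomials separate orbits, by Weierstrass approximation and averaging. So $\mathcal O$ is the zero set of $I$.

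By homogeneity, the rank of $\{\mathrm dh_x:h\in I\}$ is the same at all $x\in\mathcal O$. Whitney's theorem [19, Theorem 2.3] says that the points of a real algebraic set where this rank is maximal form a manifold whose codimension is that rank. Hence the common kernel of the $\mathrm dh_x$ is $T_x\mathcal O$.

Choose $e$ so that the polynomials in $I$ of degree at most $e$ generate $I$. They form a finite-dimensional representation $I_e$ of $O(V)$. Evaluation is an equivariant polynomial map $\Psi$ from $T$ to the dual of $I_e$. Embed this dual using (F1), and let $\Psi_\nu$ be the components. Polarizing the homogeneous parts gives property 1, and property 2 is clear.

Finally, $\Psi^{-1}(0)=\mathcal O$, and $\mathrm d\Psi$ is injective on the normal spaces of the compact manifold $\mathcal O$. Taylor's theorem at a nearest point of $\mathcal O$ gives property 3 near $\mathcal O$. Compactness gives it on the rest of a bounded set. ∎

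### 5.2. The construction

**Matter.** Let $W_1,\dots,W_p$ be the distinct irreducible complex representations occurring in $R$. Put
$$W=\bigoplus W_i,\qquad A_W=\bigoplus\mathrm{End}_{\mathbb C}(W_i).$$
We regard $W$ as a real Euclidean space. The commutant of the centre of $A_W$ in $\mathrm{End}_{\mathbb R}(W)$ is $A_W$ itself. By (F1), choose an equivariant isometry
$$j=(j_\sigma):W\to\bigoplus_\sigma U_{d_\sigma}.$$

**Tensors.** By (F2), choose a tuple of tensors with stabilizer $G$. Append to it the tensors in $U_{d_\sigma+d_{\sigma'}}$ that correspond to the maps $j_\sigma zj_{\sigma'}^*$, for $z$ in a real basis of the centre of $A_W$. These are $G$-invariant, so the resulting tuple $t=(t_\alpha)$ still has stabilizer $G$.

Apply Lemma 5.1 to $t$. Fix $d\ge2$ at least as large as every $k_\alpha$, every $3d_\sigma$, and the source and target degrees of all the maps $L$ in the lemma.

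Let $\mathcal T$ be the smallest family of linear subspaces of the spaces $\mathrm{Hom}(U_i,U_k)$, $0\le i,k\le d$, with these two properties:

- it contains the $1_k$, $\tau$, $\kappa$ and the $t_\alpha$;
- it is closed under transposes, compositions, and tensor products whose source and target have degree at most $d$.

All elements of $\mathcal T$ are $G$-equivariant. By (F3), $\mathcal T$ contains every $O(V)$-equivariant map between the spaces $U_0,\dots,U_d$. It also contains each $j_\sigma zj_{\sigma'}^*$ with $z$ central: tensor the corresponding tensor with $1_{d_{\sigma'}}$ and contract. This passes through degree $d_\sigma+2d_{\sigma'}\le d$.

**The algebra.** Let
$$A=\bigoplus_{k=0}^d\mathrm{End}_{\mathbb R}(U_k)\oplus A_W\qquad\text{act on}\qquad U=\bigoplus_{k=0}^dU_k\oplus W .$$
We write $\boxtimes$ for the tensor product of two copies of $U$, to distinguish it from the tensor product inside the $U_k$. Put
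$$E=\bigoplus_{i+k\le d}(U_i\boxtimes U_k)\ \oplus\ (W\boxtimes U_0),\qquad\lambda(a)=a\boxtimes1,\qquad\lambda'(a)=1\boxtimes a .$$

Define $r^i_b:U_i\to U_{i+1}$ and $\ell^k_b:U_k\to U_{k+1}$ by $r^i_b\xi=\xi\otimes e_b$ and $\ell_b^k\eta=e_b\otimes\eta$. Thus $r^0_b=\ell^0_b=e_b$. For $i+k<d$, the *shift*
$$S_{ik}=\sum_br^i_b\boxtimes(\ell^k_b)^*\ :\ U_i\boxtimes U_{k+1}\to U_{i+1}\boxtimes U_k\tag{6}$$
is the orthogonal map that moves one factor $V$ across $\boxtimes$.

Extend maps between summands of $E$ by zero. Let $\mathcal C\subset\mathrm{End}_{\mathbb R}(E)$ be the $*$-algebra generated by
$$S_{ik},\qquad x\boxtimes1_0\quad(x\in\mathcal T),\qquad j_\sigma\boxtimes1_0 .\tag{7}$$
It contains the projection onto each summand of $E$, so it is unital. For $z$ central in $A_W$ it contains $z\boxtimes1_0$, because $z=\sum_{\sigma,\sigma'} j_\sigma^*(j_\sigma zj_{\sigma'}^*)j_{\sigma'}$.

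**The Dirac operator.** The algebra $\mathcal C$ is a direct sum of matrix algebras over $\mathbb R$, $\mathbb C$ and $\mathbb H$. It is therefore spanned by a finite set $\mathcal X$ of its orthogonal elements. Define the orthogonal operator
$$Z=\bigoplus_{x,y\in\mathcal X}\frac1{\sqrt2}\begin{pmatrix}1&y\\x&-xy\end{pmatrix}\qquad\text{on}\qquad\tilde E=E^{\oplus2|\mathcal X|^2}.$$
Detecting multiplicativity through unitarity is a familiar device in operator algebras; compare [20].

Let $K_h^+$ and $K_h^-$ be two copies of the complexification of $\tilde E$, and put
$$D_h=\begin{pmatrix}0&Z^*\\Z&0\end{pmatrix}.$$
On $R^\pm=\bigoplus W_i\otimes\mathbb C^{n_i^\pm}$, let $\lambda(a)$ act through $A_W$. Let $\lambda'(a)$ be the real scalar $a_0\in\mathrm{End}(U_0)$. By Schur's lemma, $m$ commutes with both actions.

Let $F$ be the double of $R\oplus K_h$, with $D_K=im\gamma_R\oplus vD_h$. The representation of $A$ is faithful, and (R1) holds.

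### 5.3. The stabilizer

**Lemma 5.2.** *Condition (R2) holds.*

*Proof.* Let $u=(u_0,\dots,u_d,u_W)\in\mathcal U(A)$. Since $u$ and $-u$ give the same gauge transformation, we may assume $u_0=1$. The operator $u\hat u$ commutes with $D_F$ exactly when $u\boxtimes u$ commutes with all entries of $Z$. Equivalently, it commutes with all the generators (7).

Suppose it does. Commuting with $S_{i0}$ gives $u_{i+1}=u_i\otimes u_1$, so $u_k=g^{\otimes k}$ with $g=u_1\in O(V)$. Commuting with the $t_\alpha\boxtimes1_0$ gives $g\in G$. Commuting with the $j_\sigma\boxtimes1_0$ gives $ju_W=gj$, so $u_W$ is the action of $g$ on $W$.

Conversely, all the generators are $G$-equivariant, so every $g\in G$ arises in this way. The resulting gauge transformation acts as $g$ on $U_1\boxtimes U_0$, so the stabilizer is isomorphic to $G$. It acts on $R$ by the given representation. ∎

### 5.4. Rigidity

An element $P=\sum a_n\otimes b_n$ of $\mathrm{Pert}(A)$ acts on $\mathrm{End}_{\mathbb R}(U)$ by $P(x)=\sum a_nxb_n$. This linear map preserves the space of maps between any two summands of $U$. It fixes the centre of $A$, and it satisfies $P(x^*)=P(x)^*$.

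On $\mathrm{End}_{\mathbb R}(E)$, formula (1) defines the linear map $\rho$ with
$$\rho(x\boxtimes y)=P(x)\boxtimes P(y).\tag{8}$$
It preserves transposes and fixes the projections onto the summands of $E$. Let $\rho(Z)$ be obtained by applying $\rho$ to each entry of $Z$. The fluctuation $D_F^P$ is $D_F$ with $Z$ replaced by $\rho(Z)$.

**Proposition 5.3.** *There is a constant $C$ such that, for every $P\in\mathrm{Pert}(A)$, some $u\in\mathcal U(A)$ satisfies*
$$\big\|(u\boxtimes u)\,\rho(Z)\,(u\boxtimes u)^*-Z\big\|\le C\varepsilon,\qquad\text{where }\ \varepsilon=\|\rho(Z)^*\rho(Z)-1\| .$$

*Proof.* We always have $\|\rho(Z)-Z\|\le1+\sqrt{1+\varepsilon}$. So it suffices to treat $\varepsilon\le\varepsilon_0$, for a fixed small $\varepsilon_0>0$.

Write $X\approx Y$ if $\|X-Y\|\le C'\varepsilon$ with $C'$ independent of $P$. The constant may depend on the fixed elements to which $P$ or $\rho$ is applied. Only finitely many such elements are needed.

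We use the following fact repeatedly.

> $(\ast)$ If $X$ is a square matrix with $X^*X\approx1$, then $XX^*\approx1$, and $X\approx O$ for some orthogonal $O$ (unitary, in the complex case). If also $X\ge0$, then $X\approx1$.

It follows from the singular value decomposition and the inequality $|x-1|\le|x^2-1|$ for $x\ge0$.

To *change gauge by* $u\in\mathcal U(A)$ means to replace $P$ by $\sum ua_n\otimes b_nu^*$. This conjugates the values of $P$ by $u$ and those of $\rho$ by $u\boxtimes u$. It does not change $\varepsilon$. We shall change gauge several times, until $\rho(Z)\approx Z$.

**Step 1: $\rho$ is almost multiplicative on $\mathcal C$.** For $x,y\in\mathcal X$, the first row of the corresponding block of $\rho(Z)^*\rho(Z)$ gives
$$\rho(x)^*\rho(x)\approx1,\qquad\rho(y)\approx\rho(x)^*\rho(xy).$$
Since $\mathcal X$ spans $\mathcal C$, the first relation shows that $\rho|_{\mathcal C}$ is bounded independently of $P$. Multiply the second relation by $\rho(x)$, use $(\ast)$, and extend bilinearly. This gives
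$$\rho(xy)\approx\rho(x)\rho(y)\qquad(x,y\in\mathcal C).\tag{9}$$

**Step 2: positivity.** For $1\le k\le d$ let
$$\Sigma_k=S_{k-1,0}\,S_{k-2,1}\cdots S_{0,k-1}\ :\ U_0\boxtimes U_k\to U_k\boxtimes U_0 .\tag{10}$$
This is the map $1\boxtimes\xi\mapsto\xi\boxtimes1$. So $\Sigma_k=\sum_\beta e_\beta\boxtimes e_\beta^*$ for any orthonormal basis $(e_\beta)$ of $U_k$.

Identify the source and target with $U_k$. By (8),
$$\rho(\Sigma_k)=\sum_\beta P(e_\beta)P(e_\beta)^*\ \ge0 .$$
By (9), $\rho(\Sigma_k)^*\rho(\Sigma_k)\approx1$. Hence $(\ast)$ gives, in every gauge,
$$\rho(\Sigma_k)\approx\Sigma_k .\tag{11}$$

**Step 3: the maps $r^i_b$.** Let $X$ be the matrix with columns $P(e_b)$. For $k=1$, (11) says $XX^*\approx1$. By $(\ast)$, a change of gauge in the factor $O(U_1)$ of $\mathcal U(A)$ achieves
$$P(e_b)\approx e_b .$$
If $\varepsilon_0$ is small, the $P(e_b)$ form a basis of $V$, and the dual basis satisfies $e_b^\vee\approx e_b$.

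Now take $i=1,\dots,d-1$ in turn. By (9) and $(\ast)$, the map $\rho(S_{i0}):U_i\boxtimes U_1\to U_{i+1}\boxtimes U_0$ is approximately orthogonal. A change of gauge in $O(U_{i+1})$ multiplies it on the left by an arbitrary orthogonal map. This change does not affect the $P(e_b)$, or the $\rho(S_{i'0})$ with $i'<i$. So we can arrange $\rho(S_{i0})\approx S_{i0}$ for all $i$.

By (6) and (8), $\rho(S_{i0})(\xi\boxtimes e_b^\vee)=P(r_b^i)\xi\boxtimes1$. Therefore
$$P(r^i_b)\approx r^i_b\qquad(0\le i<d).$$

**Step 4: the maps $\ell^k_b$ and all shifts.** We prove $P(\ell^k_b)\approx\ell^k_b$ by induction on $k<d$. The case $k=0$ is in Step 3.

Suppose the claim holds for all $k'<k$. By (6) and (8), $\rho(S_{ik'})\approx S_{ik'}$ for all $k'<k$. This covers every factor of $\Sigma_{k+1}$ in (10) except $S_{0k}$. Then (9) and (11) give $\rho(S_{0k})\approx S_{0k}$. Since
$$\rho(S_{0k})^*(e_b^\vee\boxtimes\eta)=1\boxtimes P(\ell^k_b)\eta,$$
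the claim follows for $k$. Consequently
$$\rho(S_{ik})\approx S_{ik}\qquad(i+k<d).\tag{12}$$

**Step 5: $P$ almost preserves the tensor calculus.** Apply (9) to $x\boxtimes1_0$ and $y\boxtimes1_0$. This gives
$$P(xy)\approx P(x)P(y)\qquad(x,y\in\mathcal T).\tag{13}$$

The canonical map $\iota_{ik}:U_i\boxtimes U_k\to U_{i+k}\boxtimes U_0$ is a product of shifts, or an identity if $k=0$. So $\rho(\iota_{ik})\approx\iota_{ik}$. Let $x:U_i\to U_k$ and $y:U_{i'}\to U_{k'}$ lie in $\mathcal T$, with $i+i'\le d$ and $k+k'\le d$. Then
$$x\boxtimes y=\iota_{kk'}^*\,\big((x\otimes y)\boxtimes1_0\big)\,\iota_{ii'} .$$
Apply $\rho$, using (8) on the left and (9) on the right. This gives
$$P(x\otimes y)\approx P(x)\otimes P(y).\tag{14}$$

Next, we have the identities
$$(\tau\boxtimes1_0)\,S_{10}=\sum_b\ell^1_b\boxtimes e_b^*,\qquad S_{10}^*\,(\kappa\boxtimes1_0)=\sum_be_b\boxtimes e_b .$$
By (8) and Steps 3 and 4, $\rho$ approximately fixes both right-hand sides. By (9) and (12), it follows that $P(\tau)\approx\tau$ and $P(\kappa)\approx\kappa$. Now (F3), (13) and (14) give
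$$P(L)\approx L\qquad\text{for every }O(V)\text{-equivariant }L:U_i\to U_k,\quad i,k\le d.\tag{15}$$

**Step 6: the tensors $t_\alpha$.** Let $y=(P(t_\alpha))_\alpha$. By Step 1, $y$ lies in a bounded set independent of $P$. For each map $\Psi_\nu$ of Lemma 5.1, equations (13)–(15) give
$$\Psi_\nu(y)=\sum L\big(P(t_{\alpha_1})\otimes\dots\otimes P(t_{\alpha_p})\big)\approx P\Big(\sum L(t_{\alpha_1}\otimes\dots\otimes t_{\alpha_p})\Big)=P(\Psi_\nu(t))=0 .$$
By Lemma 5.1, $y\approx gt$ for some $g\in O(V)$.

Change gauge by the unitary that equals $(g^{-1})^{\otimes k}$ on each $U_k$ and $1$ on $W$. The corresponding conjugations fix the shifts and all $O(V)$-equivariant maps, so (12)–(15) remain valid. Now also $P(t_\alpha)\approx t_\alpha$. Thus $P$ approximately fixes the generators of $\mathcal T$. By (13) and (14),
$$P(x)\approx x\qquad(x\in\mathcal T).\tag{16}$$

**Step 7: the embedding $j$.** Let $\tilde\jmath=(P(j_\sigma))_\sigma$. For $z$ in the centre of $A_W$, we have $P(z)=z$. So (9) and (16) give
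$$\tilde\jmath^{\,*}\tilde\jmath\approx1_W,\qquad\tilde\jmath\,z\,\tilde\jmath^{\,*}\approx jzj^* .$$
Put $w=j^*\tilde\jmath\in\mathrm{End}_{\mathbb R}(W)$. Taking $z=1_W$ gives
$$jw=jj^*\tilde\jmath\approx\tilde\jmath\,\tilde\jmath^{\,*}\tilde\jmath\approx\tilde\jmath,\qquad\text{and hence}\qquad w^*w=(jw)^*(jw)\approx1 .$$
For $z$ in a basis of the centre,
$$zw=j^*(jzj^*)\tilde\jmath\approx j^*\tilde\jmath\,z\,\tilde\jmath^{\,*}\tilde\jmath\approx wz .$$
The fixed linear map $w\mapsto([z,w])_z$ has kernel $A_W$. So $w$ is within a constant times $\varepsilon$ of $A_W$. By $(\ast)$, $w\approx u_W$ for some unitary $u_W\in A_W$.

Change gauge by $u_W$. This preserves (12) and (16), and replaces $\tilde\jmath$ by $\tilde\jmath\,u_W^*\approx jwu_W^*\approx j$.

Now $\rho$ approximately fixes all the generators (7). By (9), it approximately fixes every entry of $Z$. ∎

### 5.5. End of the proof

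Let $\Phi=D_F^P$. By (R1), the block on $R\oplus\bar R$ is unchanged by fluctuations and by gauge transformations. Since $\mathcal V(\Phi)=\mathrm{Tr}(\Phi^2-v^2)^2-v^4\dim H_F$, we obtain, in Hilbert–Schmidt norms,
$$\mathcal V(\Phi)-\mathcal V(D_F)=4v^4\,\|\rho(Z)^*\rho(Z)-1\|_2^2 ,$$
$$\mathrm{dist}(\Phi,\mathcal G_F\!\cdot\!D_F)^2=4v^2\min_{u\in\mathcal U(A)}\big\|(u\boxtimes u)\rho(Z)(u\boxtimes u)^*-Z\big\|_2^2 .$$
Proposition 5.3 therefore gives (R3) with $c=(C^2\dim\tilde E)^{-1}$. Together with (R1) and Lemma 5.2, this shows that $F$ realizes $(G,R,m)$. The objects $A$, $\lambda$, $\lambda'$, $D_h$ and $c$ were defined without reference to $m$ or $v$. This proves Theorem 1. ∎

## 6. Proof of Theorem 4

We first show that
$$G_\Phi=\{u\hat u:u\in\mathcal U(A')\}\tag{17}$$
for a unital $*$-subalgebra $A'\subset A$, which is complex if $F$ is complex. If $G_\Phi=\mathcal G_F$, take $A'=A$.

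Suppose instead that the first-order condition holds, and take $A'=\{a\in A:[\Phi,a]=0\}$. We have $\Phi=D_F+\omega+\hat\omega$, where $\omega=\sum a_n[D_F,b_n]$ commutes with all $\hat b$, and $\hat\omega$ commutes with $A$. So $\Phi$ also satisfies the first-order condition. Conjugating by $J_F$ gives $[[\Phi,\hat a],b]=0$.

Let $u\hat u$ stabilize $\Phi$. Then
$$\theta:=u^*\Phi u-\Phi=\hat u\Phi\hat u^*-\Phi=\hat u[\Phi,\hat u^*] .$$
The operator $\theta$ is self-adjoint, and the last expression shows that it commutes with $u$. Hence
$$\mathrm{Tr}\,\theta^2=\mathrm{Tr}(\theta u^*\Phi u)-\mathrm{Tr}(\theta\Phi)=0 .$$
So $\theta=0$ and $u\in A'$. The reverse inclusion in (17) holds because $\Phi$ commutes with $J_F$.

*Part 1.* The algebra $A'$ is a sum of matrix algebras over $\mathbb R$, $\mathbb C$ and $\mathbb H$. By (17), $G_\Phi$ is a quotient of a product of groups $O(n)$, $U(n)$ and $Sp(n)$.

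*Part 2.* Choose $X=-X^*\in A'$ with $X+\hat X\ne0$. Write $X=\sum_{\mu>0}\mu X_\mu$, where $X_\mu$ equals $\pm i$ on the $\pm i\mu$-eigenspaces of $X$ and vanishes on the other eigenspaces. Each $X_\mu$ is an odd real polynomial in $X$, so it lies in $A'$.

For some $\mu$, the operator $X_\mu+\hat X_\mu$ is non-zero, and so spans the Lie algebra of $G_\Phi$. It is a sum of two commuting operators with spectra in $\{0,\pm i\}$. The charges are therefore proportional to numbers in $\{0,\pm1,\pm2\}$. Since $G_\Phi$ acts faithfully, the charges have greatest common divisor 1, so they lie in this set.

If $A'$ is complex, use $ip$ in place of $X_\mu$, with $p$ a suitable spectral projection of $X$. The generator is then $i(p-\hat p)$, whose spectrum lies in $\{0,\pm i\}$.

*The converse.* Suppose all $q_\alpha\le2$. Then the charge 1 occurs. Take $A=\mathbb R\oplus\mathbb C$ and $K=R$. For $a=(x,z)$, let $(\lambda(a),\lambda'(a))$ be
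$$(x,x),\qquad(z,x),\qquad(z,z)$$
on the fermions of charge $0$, $1$, $2$ respectively. The representation is faithful. A unitary $(x,z)$ has $x=\pm1$, and its gauge transformation acts on charge $q$ by $(xz)^q$. So $\mathcal G_F=U(1)$, with the required charges.

The operator $D_F$ commutes with $A$. Hence the first-order condition holds, $D_F$ is its own only fluctuation, and (R1)–(R3) are satisfied. ∎
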